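\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ve{\varepsilon}
\def\bp{\langle A\rangle}
\def\si{$\mathcal{S}$}
\def\HR{\mathcal{H}^{\R}_n}
\def\Gc{\mathcal{G}^c_n}
\def\Gn{\mathcal{G}_n}
\def\hH{\widehat{H}}
\def\hS{\widehat{\Sigma}}
\def\cB{\overline{B}}
\def\bN{\mathbf{N}}
\def\dist{\operatorname{dist}}
\newcommand{\un}[1]{\underline{#1}}
\renewcommand{\proofname}{\textbf{\textup{Proof}}}

\begin{document}

\begin{center}
{\Large\bf Singular Sets of Minimal Hypersurfaces as Martin Boundaries:\\[2mm]
A Proof by the Maximum Principle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
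\end{center}

{\small\tableofcontents}

\section{Introduction}

Little is known about the shape of an area minimizing hypersurface $H$ close to its singular set $\Sigma$. Lohkamp \cite{L2} nevertheless determined the potential theory of $H\setminus\Sigma$ for a large class of elliptic operators. They obey a \emph{boundary Harnack principle} (BHP) along $\Sigma$, and their \emph{Martin boundary} is $\Sigma$ itself, with a point at infinity added when $H$ is not compact.

To our knowledge, the only proof so far combines two substantial theories. The geometric one \cite{L1} constructs uniform curves in $H\setminus\Sigma$, deduces that a conformal deformation is Gromov hyperbolic, smooths this deformation and computes its Gromov boundary. The analytic one is Ancona's potential theory on hyperbolic manifolds \cite{An}, \cite{KL}. It rests on resolvent equations, balayage and estimates for Green's functions along $\Phi$-chains.

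We prove the same results, Theorems 1--3 of \cite{L2}, without either theory. Our tools are the classical compactness, regularity and connectedness theorems for minimal boundaries, interior elliptic estimates and the maximum principle.

\medskip\noindent\textbf{Method.}
Weak coercivity provides a positive supersolution $h$ with a contraction property: a subsolution lying below $h$ on a small interior ball lies below $\theta h$ at the center, for a fixed $\theta<1$. To compare two solutions $u$ and $v$ we prove, up to an error that is removed at the end,
\[
u\le\lambda_j\, v+T\theta^j\, h\qquad (j\in\Z)
\]
on slowly shrinking sets, with bounded $\lambda_j$. The induction runs from $j=-\infty$, where the inequality is trivial, to $j=+\infty$, where it is the BHP. This takes less than a page, see Theorem~\ref{comp}. It needs one geometric fact, a logarithmic bound for the length of Harnack chains, and a blow-up argument supplies it.

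\medskip\noindent\textbf{Earlier Work.}
The setting and the statements are Lohkamp's. So is the idea of making the connectedness of $H\setminus\Sigma$ quantitative by compactness \cite{L1}, which we use in a reduced form. That weak coercivity gains a fixed factor on each ball goes back to Ancona \cite{An}.

Playing polynomial Harnack losses against exponential decay in thin layers is the principle behind the Carleson estimate of \cite{CFMS}, the box method of Bass--Burdzy \cite{BB} and Aikawa \cite{Ai}, and the short proof of the Euclidean BHP by De Silva and Savin \cite{DS}. The last of these is the closest model for our argument; Hara \cite{Ha} has recently given an axiomatic version on uniform domains. In \cite{DS} and \cite{Ha} the decay comes from measure density conditions. Here it comes from coercivity, and one induction gives both the Carleson estimate and the comparison.

We measure separation by a Floyd type length, with the exponential weight of \cite{BHK}. For random walks on groups, Gekhtman, Gerasimov, Potyagailo and Yang \cite{GGPY} showed that such a separation implies Ancona's inequality, and they too work with shrinking Floyd neighborhoods. The passage from the BHP to the Martin boundary follows the classical pattern, cf.\ \cite{Ai}.

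\subsection{Basic Concepts and Notations}

Let $n\ge2$. We work with the classes of \cite{L2} and identify a current with its support.
\begin{description}
\item[$\HR$:] area minimizing boundaries $H\subset\R^{n+1}$ with $0\in H$.
\item[$\Gc$:] compact connected embedded almost minimizers $H$ without boundary in a Riemannian manifold $M^{n+1}$. Locally, $H$ bounds an open set whose perimeter in balls of radius $r$ is minimal up to an error $O(r^{n+2\alpha})$, for some $\alpha>0$.
\item[$\Gn$:] the union $\Gc\cup\HR$.
\end{description}
We write $X:=H\setminus\Sigma$. As in \cite{L2}, $X$ is understood to be smooth, with second fundamental form $A$. For $H\in\HR$ we let $\hH=H\cup\{\infty\}$ be the one-point compactification and put $\hS=\Sigma\cup\{\infty\}$. For compact $H$ we put $\hH=H$ and $\hS=\Sigma$. The sets $B(p,r)$ and $\cB(p,r)$ are the intersections of $H$ with open and closed ambient balls.

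\subsection{\texorpdfstring{\si}{S}-Transforms and Adapted Operators}

We fix an \textbf{\si-transform}. It assigns to each $H\in\Gn$ a function $\bp$ on $X$, subject to these axioms.
\begin{description}
\item[(S1)] $\bp\equiv0$ if $H$ is totally geodesic.
\item[(S2)] Otherwise $\bp>0$, $\bp\ge|A|$, and $\bp\to\infty$ towards $\Sigma$. Scaling $H$ by $\lambda$ divides $\bp$ by $\lambda$.
\item[(S3)] $\delta:=1/\bp$ is $\ell$-Lipschitz for the intrinsic distance, with $\ell$ independent of $H\in\Gn$.
\item[(S4)] Under pointed convergence of area minimizers, and under blow-ups of almost minimizers, $\bp$ converges locally uniformly on the regular part of the limit to the $\bp$ of the limit.
\end{description}
Throughout, $H$ is \emph{not totally geodesic}; the excluded case is the degenerate one of \cite{L2}. We extend $\delta$ continuously to $H$ by $\delta=0$ on $\Sigma$. The scaling invariant \textbf{\si-metric} is
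\[
k(x,y):=\inf\Big\{\int_\gamma\delta^{-1}ds\ \Big|\ \gamma\subset X\text{ is a rectifiable curve from $x$ to $y$}\Big\}.
\]

Operators are described in the normal charts $\psi_x=\exp_x^{-1}$ on intrinsic balls of radius $\Gamma\delta(x)$, where $\Gamma>0$ is chosen so that these charts are $2$-bi-Lipschitz. This is possible since $|A|\le2/\delta(x)$ within intrinsic distance $\delta(x)/2\ell$ of $x$. For $H\in\HR$, $\Gamma$ depends only on $n$ and $\ell$.

\begin{definition}[\si-Adapted Operators]\label{ad}
An operator $L$ on $X$ is \textbf{\si-adapted}, with constants $\kappa\ge1$ and $\ve>0$, if the following holds.
\begin{itemize}
\item In each chart $\psi_x$ we have $-Lu=\sum a_{ij}\partial_i\partial_ju+\sum b_i\partial_iu+cu$. The eigenvalues of $(a_{ij}(x))$ lie in $[\kappa^{-1},\kappa]$ and, for some $\beta\in(0,1]$,
\[
\delta(x)^\beta[a_{ij}]_{C^\beta}\le\kappa,\qquad \delta(x)\,|b_i|_{L^\infty}\le\kappa,\qquad \delta(x)^2\,|c|_{L^\infty}\le\kappa .
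\]
\item Some positive $h_0\in C^2(X)$ satisfies $Lh_0\ge\ve\,\delta^{-2}h_0$ (\textbf{weak coercivity}).
\end{itemize}
\end{definition}

Solutions of $Lu=0$ are taken in $W^{2,p}_{loc}$ for all $p<\infty$. A \emph{supersolution} is lower semicontinuous, finite on a dense set, and dominates the Dirichlet solutions with its boundary values on small balls. A \emph{subsolution} is the negative of a supersolution. As in \cite[Section 2.3]{L2}, a function $u>0$ \textbf{$L$-vanishes along} $S\subset\hS$ if there is one positive supersolution $w$ on $X$ with $u/w\to0$ at all points of $S$.

\subsection{Main Results}

The following pairs of neighborhoods $\bN'\subset\bN$ of a point $z\in\hS$ are called \textbf{standard}.
\begin{itemize}
\item $B(z,r/4)\subset B(z,r)$, for $z\in\Sigma$ and $0<r<r_0$. The radius $r_0=r_0(H)$ comes from Lemma~\ref{scale}, and $r_0=\infty$ for $H\in\HR$.
\item $\hH\setminus\cB(0,4r)\subset\hH\setminus\cB(0,r)$, for $z=\infty$ and $r>\delta(0)$.
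\item Consecutive hyperbolic halfspaces $\bN_{i+1}(z)\subset\bN_i(z)$, as used in \cite{L2} and recalled in Section~\ref{half}.
\end{itemize}
The halfspaces are included to recover the exact formulation of \cite{L2}. Their definition presupposes a hyperbolicity constant. Hyperbolicity occurs nowhere else, and Theorem 3 does not depend on it.

\medskip\noindent\textbf{Theorem 1 (BHP, see Section~\ref{bhp})}
\emph{Let $H\in\Gn$ and let $L$ be \si-adapted. There is a constant $C=C(H,L)$ with the following property. Let $\bN'\subset\bN$ be a standard pair, and let $u,v>0$ be supersolutions on $X$ which are solutions on $\bN\cap X$ and $L$-vanish along $\bN\cap\hS$. Then}
\[
u(x)/v(x)\le C\cdot u(y)/v(y)\quad\text{for all }x,y\in\bN'\cap X .
\]

\noindent\textbf{Theorem 2 (Stable BHP, see Section~\ref{bhp})}
\emph{For $H\in\HR$ and the fixed \si-transform, $C$ depends only on $n$, $\kappa$ and $\ve$.}

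\medskip\noindent\textbf{Theorem 3 (Martin Boundary, see Section~\ref{mar})}
\emph{Let $H\in\Gn$ and let $L$ be \si-adapted. The identity of $X$ extends to a homeomorphism from $\hH$ onto the Martin compactification of $(X,L)$, and every Martin boundary point is minimal. In particular, the minimal Martin boundary is homeomorphic to $\hS$.}

\medskip
If $\hS=\emptyset$ there is nothing to prove. We therefore assume that $X$ is not compact.

\section{Harnack Chains on \texorpdfstring{$H\setminus\Sigma$}{the Regular Part}}

\subsection{Blow-Up Limits}

We use three classical facts. For the first two see \cite{Gi} and, for almost minimizers, \cite{T}.
\begin{description}
\item[(G1)] Let $p_i\in H_i$ and $r_i>0$. Assume that all $H_i$ lie in $\HR$, or that all $H_i$ equal one $H\in\Gc$ and $r_i\to0$. Then a subsequence of the $r_i^{-1}\cdot H_i$, centered at $p_i$, converges locally in Hausdorff distance to some $H_\infty\in\HR$. Near each compact subset of the regular part $X_\infty$, these hypersurfaces are eventually regular one-sheeted graphs over $X_\infty$ which converge in $C^1$.
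\item[(G2)] $X$ is dense in $H$, and $\Sigma$ has zero $(n-1)$-dimensional measure. A point with a hyperplane as a tangent cone is regular.
\item[(G3)] For $H\in\HR$, the regular part $X$ is connected.
\end{description}
Fact (G3) comes from Bombieri and Giusti. By (G2), each component of $X$ is a current without boundary, and the relative isoperimetric inequality \cite[Theorem 2]{BG} allows only one such component.

\begin{lemma}[Regular Limit Points]\label{reg}
In \emph{(G1)}, let $x_i\in r_i^{-1}\cdot H_i$ converge to $x$, with $\inf_i\delta(x_i)>0$ in the rescaled metrics. Then $x\in X_\infty$.
\end{lemma}

\begin{proof}
By (S2) and (S3), an intrinsic ball of fixed radius around $x_i$ stays away from the singular set and has uniformly bounded $|A|$. So it contains a graph with uniform $C^2$-bounds over a tangent disc of fixed radius. Hence $H_\infty$ contains a $C^1$-hypersurface through $x$, and a tangent cone $C$ of $H_\infty$ at $x$ contains a hyperplane $P$.

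The set $P\setminus\Sigma_C$ is non-empty and closed in $C\setminus\Sigma_C$. It is also open there, since both are $n$-manifolds. Now (G3) and (G2) give $C=P$, so $x$ is regular.
\end{proof}

\begin{lemma}[Estimates at One Scale]\label{scale}
There are $c_0\in(0,1]$, $N\ge1$ and $r_0>0$ such that for all $p\in H$ and $0<r<r_0$:
\begin{enumerate}
\item[\rm(a)] some $a\in B(p,r)$ has $\delta(a)\ge c_0r$;
\item[\rm(b)] $k(x,y)\le N$ for all $x,y\in B(p,r)$ with $\delta(x),\delta(y)\ge c_0r/2$;
\item[\rm(c)] if $\delta(p)\le r$, then $\delta\le Nr$ on $B(p,r)$.
\end{enumerate}
For $H\in\HR$ we can take $r_0=\infty$, with $c_0$ and $N$ independent of $H$.
\end{lemma}

\begin{proof}
We first find $c_0$ and then $N$. If a statement fails, there are counterexamples $(H_i,p_i,r_i)$ as in (G1), with $c_0=1/i$ in (a) and $N=i$ in (b) and (c). We rescale to $r_i=1$ and pass to a limit $H_\infty$.

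(a) The open unit ball contains a regular point of $H_\infty$. By (S4), the functions $\bp$ of the $H_i$ stay bounded near it. This contradicts $\delta<1/i$ on $B(p_i,1)$.

(b) By Lemma~\ref{reg}, the points $x_i,y_i$ subconverge to points of $X_\infty$. By (G3), a smooth curve in $X_\infty$ joins the two limits. We lift it to the graphs of (G1) and connect its ends to $x_i$ and $y_i$ by short arcs. By (S4), these curves have bounded $k$-length. This contradicts $k(x_i,y_i)>i$.

(c) Let $x_i\in B(p_i,1)$ have $\delta(x_i)>i$. By Lemma~\ref{reg} and (S4), the $x_i$ subconverge to a regular point with $\bp=0$. By (S2) and (G3), $H_\infty$ is a hyperplane. Then $p_i$ is eventually regular, and $\delta(p_i)\to\infty$ by (S1) and (S4). This contradicts $\delta(p_i)\le1$.
\end{proof}

\subsection{Separated Sets}

The geometry enters the analysis through the following symmetric relation.

\begin{definition}[Separation]
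Let $\Lambda\ge1$. Two subsets of $X$ are \textbf{$\Lambda$-separated}, with \textbf{hub} $a\in X$, if every rectifiable curve $\gamma\subset X$ from one to the other has weighted length
\[
\int_\gamma\omega\,\delta^{-1}ds\ \ge\ 1/\Lambda,\qquad\text{where }\ \omega:=e^{-k(\cdot,a)/\Lambda}.
\]
\end{definition}

\begin{proposition}[Annuli Separate]\label{ann}
$X$ is connected. If $p\in H$, $0<2r<r_0$ and $\delta(p)\le r$, then $X\cap\cB(p,r/2)$ and $X\setminus B(p,r)$ are $8N$-separated.
\end{proposition}

\begin{proof}
Let $p\in H$ and $0<2r<r_0$, and choose $a$ by Lemma~\ref{scale}(a). Given $x\in X\cap B(p,r)$, let $m\ge0$ be the least integer with $2^{-m}r\le\delta(x)$. Put $a_m=x$, and for $0\le j<m$ choose $a_j\in B(x,2^{-j}r)$ with $\delta(a_j)\ge c_02^{-j}r$. Part (b) applies to $a_j,a_{j+1}$ in $B(x,2^{-j}r)$ and to $a,a_0$ in $B(p,2r)$. Hence
\[
k(x,a)\le N(m+1).
\]
In particular, $X\cap B(p,r)$ lies in a single component of $X$. So the closures in $H$ of the components of $X$ are open and pairwise disjoint. Since $H$ is connected, so is $X$.

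Now let $\delta(p)\le r$. Then $2^{-m}\ge\delta(x)/(2Nr)$. This follows from the minimality of $m$ if $m\ge1$, and from (c) if $m=0$. Therefore
\[
e^{-k(x,a)/8N}\,\delta(x)^{-1}\ \ge\ 2^{-m-1}\delta(x)^{-1}\ \ge\ 1/(4Nr)\quad\text{on }X\cap B(p,r).
\]
A curve between the two sets has length at least $r/2$ inside $B(p,r)$. So its weighted length is at least $1/(8N)$.
\end{proof}

\section{Boundary Harnack Principles}

\subsection{Local Estimates}

Put $L':=L-\frac\ve2\delta^{-2}$. For $L$ and $L'$ we use the interior $W^{2,p}$-estimates and the Harnack inequality \cite[Theorem 9.11, Corollary 9.25]{GT}. After conjugation by $h_0$, the zeroth order terms of both operators have the sign required by the maximum principle. So on relatively compact smooth domains the Dirichlet problem is solvable, and a subsolution lies below a supersolution if it does so on the boundary, cf.\ \cite[Theorems 9.6, 9.15]{GT}.

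Fix $p_0\in X$ and exhaust $X$ by relatively compact smooth domains $\Omega_j\ni p_0$. Solve $L'h_j=0$ in $\Omega_j$ with boundary values $1$. The positive functions $h_j/h_j(p_0)$ subconverge, by the Harnack inequality and the interior estimates. This standard construction, cf.\ \cite[Chapter 4]{P}, gives a function
\[
h>0\quad\text{with}\quad Lh=\tfrac\ve2\,\delta^{-2}h\quad\text{on }X.
\]

Let $D_t(x)$ be the closed intrinsic ball of radius $t\delta(x)$, and let $0<\sigma\le\sigma_0:=\frac15\min\{\Gamma,1/(2\ell)\}$. On $D_{4\sigma}(x)$ we have $\frac12\le\delta/\delta(x)\le\frac32$. In the coordinates $\xi=\psi_x/\delta(x)$, the ball $D_t(x)$ is $\{|\xi|\le t\}$ for $t\le4\sigma$. There the operators $\delta(x)^2L$ and $\delta(x)^2L'$ are uniformly elliptic with bounded coefficients, and the bounds depend only on $n$, $\kappa$ and $\ve$. For a positive supersolution $v$ on $X$ we set
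\[
\un v(x):=\min_{D_\sigma(x)}v\ \in(0,\infty).
\]

\begin{lemma}[Growth and Contraction]\label{loc}
There are $C_0\ge1$ and $\theta\in(0,1)$, depending only on $n,\kappa,\ve,\sigma$, such that for all $x,y\in X$:
\begin{enumerate}
\item[\rm(i)] $\un v(x)\le C_0\,e^{C_0k(x,y)}\,\un v(y)$ for every positive supersolution $v$ on $X$.
\item[\rm(ii)] $v(x)\le C_0\,\un v(x)$ if, in addition, $v$ is a solution near $D_{2\sigma}(x)$, or if $v=h$.
\item[\rm(iii)] If $f$ is a subsolution near $D_\sigma(x)$ and $f\le h$ on $D_\sigma(x)$, then $f(x)\le\theta\,h(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For large $\alpha$, Hopf's barrier $\phi=e^{-\alpha|\xi|^2}-e^{-16\alpha\sigma^2}$ is a subsolution on $\{\sigma\le|\xi|\le4\sigma\}$. It is at most $1$ and vanishes on the outer sphere, so $v\ge\un v(x)\,\phi$ on this annulus. Hence $v\ge c_1\un v(x)$ on $D_{3\sigma}(x)$, with $c_1=c_1(n,\kappa,\sigma)>0$. If $k(x,y)\le\sigma/2$, then $y\in D_\sigma(x)$ and $D_\sigma(y)\subset D_{3\sigma}(x)$, so $\un v(y)\ge c_1\un v(x)$. For general $y$ we iterate this along an almost shortest curve.

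(ii) This is the Harnack inequality for $L$ or $L'$.

(iii) By (ii), $\delta(x)^2Lh\ge\ve\,h(x)/(5C_0)$ on $D_\sigma(x)$. For $\phi=1-|\xi|^2/\sigma^2$, the function $\delta(x)^2L\phi$ is uniformly bounded there. So $h-\tau h(x)\phi$ is a supersolution on this ball, for some $\tau=\tau(n,\kappa,\ve,\sigma)\in(0,1)$. It equals $h$ on the boundary and therefore dominates $f$. Take $\theta=1-\tau$.
\end{proof}

\subsection{The Comparison Theorem}

For an open set $V\subset X$ and a positive supersolution $u$ on $X$, consider the condition
\begin{description}
\item[(V)] $u$ is a solution on $V$, and there is a positive supersolution $w$ on $X$ such that $u/w\to0$ along every sequence in $V$ that leaves all compact subsets of $X$.
\end{description}

\begin{theorem}[Comparison across Separated Sets]\label{comp}
Let $U\subset V\subset X$ be open, and let $U$ and $X\setminus V$ be $\Lambda$-separated with hub $a$. Put $\sigma=\min\{\sigma_0,1/(32\Lambda)\}$. Let $u,v$ be positive supersolutions on $X$, where $u$ satisfies \emph{(V)} and $v$ is continuous on $V$. Then
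\begin{equation}\label{one}
u/\un u(a)\le C_1\cdot v/\un v(a)\quad\text{on }U,
\end{equation}
with $C_1=C_1(n,\kappa,\ve,\sigma_0,\Lambda)$. If $v$ also satisfies \emph{(V)}, then
\begin{equation}\label{two}
u(x)/v(x)\le C_1^2\cdot u(y)/v(y)\quad\text{for all }x,y\in U.
\end{equation}
\end{theorem}

\begin{proof}
Inequality \eqref{two} follows by using \eqref{one} in both directions. To prove \eqref{one}, we normalize $\un u(a)=\un v(a)=\un h(a)=1$.

\medskip\noindent\textbf{Step 1 (Rough bounds).}
Let $\rho(x)$ be the minimum of $1$ and $\Lambda\inf_\gamma\int_\gamma\omega\,\delta^{-1}ds$, where $\gamma$ runs from $x$ to $X\setminus V$. This function is continuous, equals $1$ on $U$ and vanishes off $V$. A radial segment in $D_{2\sigma}(x)$ has $k$-length at most $4\sigma$, and $\omega\le2\omega(x)$ along it. So
\begin{equation}\label{osc}
|\rho(y)-\rho(x)|\le\omega(x)/4\le1/4\quad\text{for }y\in D_{2\sigma}(x).
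\end{equation}
In particular, $D_{2\sigma}(x)\subset V$ for all $x$ in the closed set $W:=\{\rho\ge1/2\}$. By Lemma~\ref{loc}(i) and (ii), on $W$ we have $u,h\le C_0^2e^{C_0k(\cdot,a)}$ and $h,v\ge C_0^{-1}e^{-C_0k(\cdot,a)}$. With $Q=C_0^3$ and $q=2C_0\Lambda$ this gives
\begin{equation}\label{rough}
u\le Q\,\omega^{-q}\,h\quad\text{and}\quad h\le Q\,\omega^{-q}\,v\quad\text{on }W.
\end{equation}

\noindent\textbf{Step 2 (Induction over $\Z$).}
The numbers $s_j=\frac1{10}(1+j^2)^{-1}$, $j\in\Z$, have sum less than $1/2$. So the sets
\[
W_j:=\Big\{\rho\ge\tfrac12+\sum_{i<j}s_i\Big\}
\]
satisfy $U\subset W_{j+1}\subset W_j\subset W$. We define
\[
T:=Q\sum_{j\in\Z}\theta^{|j|-1}s_j^{-q}<\infty,\qquad
\lambda_j:=TQ\sum_{0\le i<j}\theta^is_i^{-q}\le T^2,
\]
so that $\lambda_j=0$ for $j\le0$. Fix $\eta>0$ and put $f:=u-\eta w$, with $w$ from (V). We claim that for all $j\in\Z$,
\begin{equation}\label{ind}
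f\le\lambda_j\,v+T\theta^j\,h\quad\text{on }W_j.
\end{equation}

By (V), the set $W\cap\{f>0\}$ has compact closure in $W$, and $u/h$ is continuous on $W$. So $f/h$ is bounded above on $W$. Since $\theta^j\to\infty$ as $j\to-\infty$, the claim holds for all sufficiently negative $j$.

Assume \eqref{ind} for some $j$, and let $x\in W_{j+1}$. There are three cases.
\begin{itemize}
\item $\omega(x)\le s_j$. Then $D_\sigma(x)\subset W_j$ by \eqref{osc}. Lemma~\ref{loc}(iii), applied to the subsolution $(f-\lambda_jv)/(T\theta^j)$, gives $f(x)\le\lambda_jv(x)+T\theta^{j+1}h(x)$.
\item $\omega(x)>s_j$ and $j<0$. Then \eqref{rough} and the choice of $T$ give $f(x)\le u(x)\le Qs_j^{-q}h(x)\le T\theta^{j+1}h(x)$.
\item $\omega(x)>s_j$ and $j\ge0$. Then \eqref{rough} gives $T\theta^jh(x)\le(\lambda_{j+1}-\lambda_j)\,v(x)$, and so $f(x)\le\lambda_{j+1}v(x)$.
\end{itemize}
In each case \eqref{ind} holds at $x$ for $j+1$. This proves the claim.

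Letting $j\to+\infty$, we get $u-\eta w\le T^2v$ on $U$. Letting $\eta\to0$, we get $u\le T^2v$ on the dense subset of $U$ where $w$ is finite, and by continuity on all of $U$. This is \eqref{one} with $C_1=T^2$.
\end{proof}

\subsection{Metric Balls}\label{bhp}

\noindent\textbf{Proof of Theorems 1 and 2 for balls and their complements.}
Put $U=\bN'\cap X$, and
\[
V=X\cap B(z,r/2)\ \text{ if }z\in\Sigma,\qquad V=X\setminus\cB(0,2r)\ \text{ if }z=\infty.
\]
The closure of $V$ in $\hH$ is a compact subset of $\bN$, so $u$ and $v$ satisfy (V). By Proposition~\ref{ann}, the sets $U$ and $X\setminus V$ are $8N$-separated. Now \eqref{two} is the assertion of Theorem 1. For $H\in\HR$, the numbers $N$ and $\sigma_0$ do not depend on $H$, and this gives Theorem 2. \qed

\subsection{Hyperbolic Halfspaces}\label{half}

This section only translates the result into the language of \cite{L2}. There one starts from a number $\Delta>0$ for which the geodesic triangles of $(X,k)$ are $\Delta$-thin. For a unit speed geodesic segment or ray $\gamma$ one sets
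\[
U_t:=\big\{x\in X\ \big|\ \dist_k(x,\gamma|_{\ge t})<\dist_k(x,\gamma|_{\le t})\big\}.
\]
The halfspace $\bN_i$ consists of $U_{300\Delta i}$ and its ideal points, and $\hS$ is read as the Gromov boundary. The next lemma uses the familiar bisection argument of \cite[III.H.1.6]{BH}.

\begin{lemma}[Halfspaces Separate]\label{hs}
Let $t'-t\ge14\Delta$ and $a=\gamma((t+t')/2)$. Every geodesic from $X\setminus U_t$ to $U_{t'}$ passes within $2\Delta$ of $a$. The two sets are $\Lambda$-separated with hub $a$, for $\Lambda=\max\{2\Delta,32/\Delta\}$.
\end{lemma}

\begin{proof}
Points $x\notin U_t$ and $y\in U_{t'}$ have nearest points $x'$ and $y'$ on $\gamma$ with parameters at most $t$ and at least $t'$, respectively. For $b\in[x,x']$, the point $x'$ is also nearest to $b$. So $7\Delta\le k(a,x')\le2k(a,b)$. Thus $[x,x']$, and likewise $[y,y']$, has distance more than $3\Delta$ from $a$. The quadrilateral $xx'y'y$ is $2\Delta$-thin, so $[x,y]$ passes within $2\Delta$ of $a$. It also follows that $k(x,y)>\Delta$.

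Let $\zeta_0$ be a curve from $x$ to $y$ with weighted length $F$. We bisect it repeatedly with respect to weighted length. By thinness of triangles we can select nested arcs $\zeta_m$ of weighted length $2^{-m}F$ whose geodesic chords pass within $(m+2)\Delta$ of $a$. Their $k$-lengths tend to zero.

Let $m$ be the first index for which $\zeta_m$ has $k$-length at most $\Delta$. Then $m\ge1$, and $\zeta_m$ extends inside $\zeta_{m-1}$ to an arc of $k$-length $\Delta$. This arc lies within $(m+4)\Delta$ of $a$. Hence
\[
2^{1-m}F\ge\Delta\,e^{-(m+4)\Delta/\Lambda}\ge2^{-m-4}\Delta,
\]
and so $F\ge\Delta/32\ge1/\Lambda$.
\end{proof}

\noindent\textbf{Proof of Theorems 1 and 2 for halfspaces.}
Take $V=U_{300\Delta i+150\Delta}$ and $U=U_{300\Delta(i+1)}$. By the first assertion of Lemma~\ref{hs}, the sets $V$ and $X\setminus\bN_i$ have no common limit point in the Gromov boundary. So the ideal points of $V$ are interior to $\bN_i$, and $u,v$ satisfy (V). By the second assertion, \eqref{two} applies on $U$.

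One may also form the halfspaces in the smoothed metric of \cite{L2}, whose length density differs from $\delta^{-1}$ by a factor in some interval $[\mu^{-1},\mu]$. The lemma then holds in that metric, and $\Lambda$-separation there implies $\mu\Lambda$-separation for $k$. For $H\in\HR$, the halfspaces of \cite{L2} are defined with $\Delta$ and $\mu$ independent of $H$, so the constant is again stable. \qed

\section{Martin Theory}\label{mar}

\subsection{Vanishing and Green's Functions}

\begin{lemma}[Bounded Implies Vanishing]\label{van}
Let $z\in\hS$, and let $u$ be a positive solution near $z$. If $u/h$ is bounded near $z$, then $u/h\to0$ at $z$. For a positive solution $u$ on all of $X$, the quotient $u/h$ is unbounded.
\end{lemma}

\begin{proof}
As $x\to z$, the balls $D_\sigma(x)$ converge to $z$ in $\hH$. For $z\in\Sigma$ this holds because $\delta(x)\to0$. For $z=\infty$ it holds because $|x|\le|y|+2\sigma\delta(y)$ for $y\in D_\sigma(x)$, and $\delta$ is bounded on bounded sets. So Lemma~\ref{loc}(iii) shows that the finite number $m=\limsup_{x\to z}u/h$ satisfies $m\le\theta m$, and $m=0$. In the same way, a finite value of $\sup_Xu/h$ would be zero.
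\end{proof}

The minimal Green's function $G(\cdot,y)$ of $L$ is the increasing limit of the Dirichlet Green's functions of the $\Omega_j$, cf.\ \cite{An}, \cite[Chapter 4]{P}. It is a positive supersolution on $X$ and a solution off $y$. Choose $C_y$ with $G(\cdot,y)\le C_yh$ on $\partial D_\sigma(y)$. Comparison on $\Omega_j\setminus D_\sigma(y)$ extends this bound to $X\setminus D_\sigma(y)$. By Lemma~\ref{van},
\begin{equation}\label{green}
G(\cdot,y)/h\to0\quad\text{at every point of }\hS.
\end{equation}

Put $K_y:=G(\cdot,y)/G(p_0,y)$. If $y_j$ leaves all compact subsets of $X$, the Harnack inequality and the interior estimates show that $K_{y_j}$ subconverges locally uniformly to a positive solution. These limits form the \textbf{Martin boundary}. Adding them to $X$ gives the metrizable \textbf{Martin compactification}, in which such a sequence $y_j$ converges exactly when $K_{y_j}$ does. A positive solution is \textbf{minimal} if every positive solution below it is a multiple of it.

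\subsection{Identification of the Boundary}

\noindent\textbf{Proof of Theorem 3.}
For $z\in\hS$, let $\mathcal P_z$ be the set of positive solutions $u$ on $X$ with $u(p_0)=1$ and $u/h\to0$ at every point of $\hS\setminus\{z\}$.

\medskip\noindent\textbf{Step 1 (If $y_j\to z$ and $K_{y_j}\to u$, then $u\in\mathcal P_z$).}
Let $z'\in\hS\setminus\{z\}$. Choose $U\subset V$ around $z'$ as in Section~\ref{bhp}, with $z$ outside the closure of $V$. For large $j$ we have $y_j\notin V$, so $K_{y_j}$ satisfies (V) by \eqref{green}. Inequality \eqref{one} with $v=h$ gives
\[
K_{y_j}\le C_1\,K_{y_j}(a)\cdot h/\un h(a)\quad\text{on }U.
\]
In the limit, $u/h$ is bounded near $z'$. By Lemma~\ref{van}, it tends to zero at $z'$.

\medskip\noindent\textbf{Step 2 ($\mathcal P_z$ has exactly one element).}
Since $X$ is dense in $\hH$, Step 1 shows that $\mathcal P_z\ne\emptyset$. Let $u,v\in\mathcal P_z$. We use Proposition~\ref{ann} with the two sides of the annulus exchanged:
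\begin{align*}
U&=X\setminus\cB(z,r), & V&=X\setminus\cB(z,r/2), & r&\to0, &&\text{if }z\in\Sigma;\\
U&=X\cap B(0,r/2), & V&=X\cap B(0,r), & r&\to\infty, &&\text{if }z=\infty.
\end{align*}
The closure of $V$ misses $z$, so $u$ and $v$ satisfy (V) with $w=h$. The sets $U$ exhaust $X$, and $\Lambda=8N$ does not depend on $r$. So \eqref{two} with $x=p_0$ shows that
\begin{equation}\label{glob}
u\ge C_1^{-2}\,v\quad\text{on }X,\quad\text{for all }u,v\in\mathcal P_z.
\end{equation}
Let $t=\inf_Xu/v\le1$, and suppose $t<1$. Then $(u-tv)/(1-t)$ is a non-negative solution with value $1$ at $p_0$. It is therefore positive, and it belongs to $\mathcal P_z$. By \eqref{glob}, $u-tv\ge(1-t)C_1^{-2}v$, which contradicts the definition of $t$. Hence $u\ge v$, and $u=v$ by symmetry. We denote the element of $\mathcal P_z$ by $K_z$.

\medskip\noindent\textbf{Step 3 (Conclusion).}
By Steps 1 and 2, $K_y\to K_z$ as $y\to z$ in $X$. Since $X$ is dense and both spaces are metrizable, $z\mapsto K_z$ extends the identity of $X$ to a continuous map from $\hH$ to the Martin compactification.

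This map is onto, because every sequence that leaves all compact subsets of $X$ subconverges to a point of $\hS$. It is also injective. Indeed, if $K_z=K_{z'}$ with $z\ne z'$, then $K_z/h$ tends to zero at every point of $\hS$. It is then bounded on $X$, which Lemma~\ref{van} excludes. Since $\hH$ is compact, the map is a homeomorphism.

Finally, let $v$ be a solution with $0<v\le K_z$. Then $v/v(p_0)\in\mathcal P_z$, so $v=v(p_0)\,K_z$. Thus every $K_z$ is minimal. \qed

\end{document}
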